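\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Linear equations in practical numbers and integers with dense divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula of Hardy--Littlewood type for the number of points at which a system of pairwise non-parallel linear forms takes only practical values, or only values with dense divisors. Some of the forms may be required to be prime instead. The singular series is the limit of an expected product of martingales, and it is positive exactly when there is no congruence obstruction. In particular, we count the arithmetic progressions of practical numbers of every length, and we prove Szemer\'edi's theorem for subsets of the practical numbers.
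\end{abstract}

\maketitle

\section{Introduction}

Given an arithmetic function $\theta$, let $\B=\B_\theta$ consist of $1$ and the integers $p_1^{\alpha_1}\cdots p_r^{\alpha_r}$, with $p_1<\dots<p_r$, for which
$$p_i\le\theta\big(p_1^{\alpha_1}\cdots p_{i-1}^{\alpha_{i-1}}\big)\qquad(1\le i\le r).$$
The choice $\theta(n)=\sigma(n)+1$ gives the practical numbers, those $n$ for which every $m\le n$ is a sum of distinct divisors of $n$ \cite{Sie,Ste}. The choice $\theta(n)=tn$, with $t\ge2$, gives the $t$-dense integers, whose consecutive divisors have ratios at most $t$ \cite{Ten}. Both are covered by our standing assumption
\begin{equation}\label{theta}
\max(2,n)\le\theta(n)\ll n(\log 2n)^{1/2}.
\end{equation}
After work of Tenenbaum \cite{Ten} and Saias \cite{Sai}, Weingartner \cite{PDD} proved that the counting function of $\B$ satisfies $B(x)\sim c_\theta x/\log x$. In \cite{W} he showed that a typical practical or $t$-dense number $n$ has about $C\log\log n$ prime factors, where
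$$C:=(1-e^{-\gamma})^{-1}.$$

We are interested in how often several linear forms lie in $\B$ at once. Margenstern \cite{Mar} conjectured an asymptotic formula for twin practical numbers. Pomerance and Weingartner \cite{PW} proved the upper bound of the expected order for $k$-tuples in $\B$. For pairs they obtained the lower bound $x/(\log x)^{9.54}$, and the exponent was reduced to $8.33$ in \cite{W}. Theorem \ref{main} gives an asymptotic formula for any number of forms, provided no two are parallel. This is the generality in which Green, Tao and Ziegler \cite{GT,GT2,GTZ} proved the Hardy--Littlewood conjecture for primes.

For $z\ge2$, let $a_z(m)$ be the largest divisor of $m\ne0$ with no prime factor exceeding $z$. This also makes sense for almost all $m\in\widehat\Z=\prod_p\Z_p$. Put $V(z)=\prod_{p\le z}(1-1/p)$. Throughout, $\A$ denotes either a set $\B_\theta$ or the set of primes. We say that $m$ \emph{survives to $z$} if
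$$
\begin{cases}a_z(m)\in\B_\theta\ \text{ and }\ \theta(a_z(m))>z,&\text{when }\A=\B_\theta,\\ a_z(m)=1,&\text{when $\A$ is the set of primes.}\end{cases}
$$
Every member of $\A$ exceeding $z$ survives to $z$, and survival to $z$ implies survival to any smaller number. Put $h_z(m)=0$ if $m$ does not survive to $z$. Otherwise put
$$h_z(m):=C\log\frac{a_z(m)}{z}\qquad\text{or}\qquad h_z(m):=\frac1{V(z)},$$
in the two respective cases.

Fix sets $\A_1,\dots,\A_k$ of this kind, with associated functions $h_{i,z}$. Let $\Psi=(\psi_1,\dots,\psi_k)$ be a system of non-constant affine-linear forms $\Z^d\to\Z$, with linear parts $\dot\psi_i$. It has \emph{finite complexity} if the $\dot\psi_i$ are pairwise linearly independent. It is \emph{admissible} if, for every $z$, there is an $n\in\Z^d$ such that each $\psi_i(n)$ is nonzero and survives to $z$ with respect to $\A_i$. With $\bn$ uniformly distributed in $\widehat\Z^d$, define
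\begin{equation}\label{Sdef}
\Sg(\Psi):=\lim_{z\to\infty}\E\prod_{i=1}^kh_{i,z}(\psi_i(\bn)).
\end{equation}

\begin{theorem}\label{main}
Fix $d$, $L$ and $\A_1,\dots,\A_k$. Let $\Psi$ have finite complexity, with the coefficients of the $\dot\psi_i$ at most $L$ in absolute value and $|\psi_i(0)|\le Lx$. Let $K\subset[-x,x]^d$ be a convex set on which all $\psi_i$ are positive. As $x\to\infty$, we have, uniformly in $\Psi$ and $K$,
\begin{equation}\label{eqmain}
\big|\{n\in K\cap\Z^d:\psi_i(n)\in\A_i\text{ for all }i\}\big|=\frac{\Sg(\Psi)\vol(K)+o(x^d)}{(\log x)^k}.
\end{equation}
Here $0\le\Sg(\Psi)\ll1$, and $\Sg(\Psi)>0$ if and only if $\Psi$ is admissible.
\end{theorem}

A system that is not admissible has no solutions with all $\psi_i(n)$ large, so Theorem \ref{main} contains a local-global principle. Formulas of this type are known for multiplicative functions \cite{Mat} and for friable integers \cite{Lac,MW}. Those results do not apply to $\B$, whose definition ties each prime factor to all the smaller ones. For the same reason, \eqref{Sdef} takes the place of the usual Euler product.

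\begin{corollary}\label{corAP}
Let $k\ge2$. There are constants $c_k,c_k'>0$, depending on $\theta$, such that $[1,x]$ contains
$$(c_k+o(1))\frac{x^2}{(\log x)^k}$$
increasing $k$-term arithmetic progressions in $\B$, and $(c_k'+o(1))x^2/(\log x)^{k+1}$ progressions of $k$ primes with common difference in $\B$.
\end{corollary}

The normal order found in \cite{W} persists along the solutions of any such system.

\begin{corollary}\label{coromega}
In Theorem \ref{main}, suppose $\A_i=\B_\theta$ with $\theta(n)\ll n(\log2n)^{o(1)}$. Then $\psi_i(n)$ has $(C+o(1))\log\log x$ prime factors for all but $o(x^d/(\log x)^k)$ of the points counted in \eqref{eqmain}.
\end{corollary}

Our method does not reach a fixed tuple $n+b_1,\dots,n+b_k$, because these forms are parallel. It does give the $k$-tuples formula for almost every dilate of any given tuple.

\begin{corollary}\label{cordil}
Fix distinct integers $b_1,\dots,b_k\ge0$, and let $\Sg(q)$ be the singular series of the forms $n+qb_i$ in the variable $n$. For all but $o(x)$ positive integers $q\le x$,
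$$\big|\{n\le x:n+qb_1,\dots,n+qb_k\in\B\}\big|=(\Sg(q)+o(1))\frac{x}{(\log x)^k}.$$
\end{corollary}

\begin{corollary}\label{corSz}
Every subset of $\B$ of positive upper relative density contains arbitrarily long arithmetic progressions.
\end{corollary}

Two further results lie behind Theorem \ref{main}. The first describes the local densities of $\A$. For $a$ free of prime factors exceeding $z$, put
\begin{equation}\label{Hdef}
H_z(a):=\frac a{V(z)}\lim_{x\to\infty}\frac{\log x}{x}\big|\{n\le x:n\in\A,\ a_z(n)=a\}\big|,
\end{equation}
and let $H_z(m)=H_z(a_z(m))$ in general. Let $\rho_p$ be the probability that $p$ divides at least two of the $\psi_i(\bn)$, and put
$$\varepsilon(z):=\sum_{p>z}(\rho_p+p^{-2})(\log p)^k.$$

\begin{theorem}\label{thmS}
\textup{(i)} The limit \eqref{Hdef} exists. We have $H_z(m)=0$ unless $m$ survives to $z$, and then
\begin{equation}\label{Hh}
H_z(m)=h_z(m)+O\big(\log\log16a_z(m)\big).
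\end{equation}
A random element of $\widehat\Z$ survives to $z$ with probability $O(1/\log z)$. If $\A=\B_\theta$, then $\E H_z=c_\theta$.

\textup{(ii)} If no $\psi_i$ is a rational multiple of another, the limit \eqref{Sdef} exists and is nonnegative. It is positive if and only if $\Psi$ is admissible. If no prime $p>z$ divides all coefficients of one of the $\dot\psi_i$, then
\begin{equation}\label{Srate}
\Sg(\Psi)=\E\prod_iH_{i,z}(\psi_i(\bn))+O\Big(\varepsilon(z)\,\E\prod_i\log\big(za_z(\psi_i(\bn))\big)\Big),
\end{equation}
where the implied constant depends only on $\A_1,\dots,\A_k$.
\end{theorem}

Let $H_z^\flat(m)=H_z(m)$ if $a_z(m)\le z^{\log z}$, and $H^\flat_z(m)=0$ otherwise. This function is periodic. The second result says that it models $\A$ in every Gowers norm.

\begin{theorem}\label{thmU}
For each $s\ge2$ there is a $c>0$ such that, for large $z$,
$$\limsup_{X\to\infty}\big\|(\log X)1_\A-H_z^\flat\big\|_{U^s[X]}\ll z^{-c}.$$
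\end{theorem}

We prove Theorem \ref{main} in a slightly more flexible form. Write $\Sg^\flat_z(\Psi)=\E\prod_iH^\flat_{i,z}(\psi_i(\bn))$, and let each $f_i$ be either $(\log x)1_{\A_i}$ or $H^\flat_{i,z}$. Under the hypotheses of Theorem \ref{main}, there is a $c>0$ such that
\begin{equation}\label{mixed}
\sum_{n\in K\cap\Z^d}\prod_if_i(\psi_i(n))=\Sg_z^\flat(\Psi)\vol(K)+O(z^{-c}x^d)
\end{equation}
for large $z$ and $x\ge x_0(z)$.

The main point of the proof is that $H_z$ is a martingale in $z$ of only logarithmic size. This is a probabilistic reading of the formula for $c_\theta$ in \cite{CFAE}. It lets us decouple the small prime factors of different forms one prime at a time, without multiplicativity. For the large prime factors we combine the Gowers uniformity of the primes with the structure theorem of Frantzikinakis and Host \cite{FH}. The sparseness of $\A$ is handled by the densification method of Conlon, Fox and Zhao \cite{CFZ}, which was applied to Gowers norms in \cite{DK,TT}.

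Section \ref{secCor} deduces the corollaries. Section \ref{secM} constructs the martingale, and Section \ref{secS} completes the proof of Theorem \ref{thmS}. Theorem \ref{thmU} is proved in Section \ref{secU}, and Theorem \ref{main} in Section \ref{secMain}. All implied constants may depend on the sets $\A_i$.

\section{Proof of Corollaries \ref{corAP}, \ref{coromega}, \ref{cordil} and \ref{corSz}}\label{secCor}

\begin{lemma}\label{mom}
If $\psi$ is non-constant and the coefficients of $\dot\psi$ are bounded by $L$, then $\E\,a_z(\psi(\bn))^{1/(3\log z)}\ll_L1$. Hence
$$\E\log^k\big(za_z(\psi(\bn))\big)\ll_{k,L}(\log z)^k,\qquad\Pr\big(a_z(\psi(\bn))>z^{\log z}\big)\ll_Lz^{-1/3}.$$
\end{lemma}

\begin{proof}
Let $\beta=1/(3\log z)$, so that $p^\beta<3/2$ for $p\le z$. The valuations $v_p$ of $\psi(\bn)$ are independent. For $p>L$ we have $\Pr(v_p\ge j)=p^{-j}$, so
$$\E p^{\beta v_p}=1+\frac{p^\beta-1}{p-p^\beta}=1+O\Big(\frac{\beta\log p}p\Big).$$
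For $p\le L$ we have $\Pr(v_p\ge j)\le Lp^{-j}$, so $\E p^{\beta v_p}\ll_L1$. Now take the product over $p\le z$.
\end{proof}

By \eqref{Hh} we have $H_z(m)\ll\log(za_z(m))$. Thus \eqref{Srate}, Lemma \ref{mom} and H\"older's inequality give
\begin{equation}\label{Sflat}
\Sg(\Psi)-\Sg^\flat_z(\Psi)\ll_L(\log z)^k\big(\varepsilon(z)+z^{-1/6}\big)\qquad(z\ge L).
\end{equation}
If $\Psi$ has finite complexity, then $\rho_p\ll p^{-2}$ for $p>2L^2$. So, uniformly in the constant terms,
\begin{equation}\label{Sfin}
\varepsilon(z)\ll z^{-1/2},\qquad\Sg(\Psi)=\Sg_z^\flat(\Psi)+O(z^{-1/7}),\qquad\Sg(\Psi)\ll1,
\end{equation}
for $z\ge2L^2$. The last bound comes from taking $z=2L^2$.

\begin{proof}[Proof of Corollary \ref{corAP}]
Apply Theorem \ref{main} to the forms $n+jq$, $0\le j<k$, together with the form $q$ for the second assertion. If $2^e>z$, every nonzero multiple of $2^e$ survives to $z$ with respect to $\B$. So admissibility follows by taking $n=q=2^e$ in the first case, and $n=1$, $q=2^e\prod_{p\le z}p$ in the second.
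\end{proof}

\begin{proof}[Proof of Corollary \ref{coromega}]
By \cite[Cor. 2]{W}, only $o(x/\log x)$ members of $\B$ of size $O(x)$ are exceptional. The pairs of solutions $n,n'$ with $\psi_i(n)=\psi_i(n')$ are the solutions of a system of finite complexity with $2k-1$ forms in $2d-1$ variables. By Theorem \ref{main} there are $O(x^{2d-1}/(\log x)^{2k-1})$ of them. The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordil}]
Let $R(q)$ be $(\log x)^k/x$ times the count in question, and let
$$R^\flat(q)=\frac1x\sum_{n\le x}\prod_iH_z^\flat(n+qb_i)=\Sg_z^\flat(q)+o(1).$$
The forms $n+qb_i$, $n'+qb_i$ in the variables $n,n',q$ have finite complexity. Expanding the square and using \eqref{mixed}, we get $\sum_{q\le x}(R(q)-R^\flat(q))^2\ll z^{-c}x$.

For fixed $q$ and $p>\max b_i$, the forms $n+qb_i$ have $\rho_p=0$ if $p\nmid q$, and $\rho_p\le1/p$ if $p\mid q$. So the mean of $\varepsilon(z)$ over $q\le x$ is $O(z^{-1/2})$. By \eqref{Sflat}, the mean of $|R(q)-\Sg(q)|$ is at most a negative power of $z$ when $x$ is large. Since $z$ is arbitrary, this mean tends to zero.
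\end{proof}

\begin{proof}[Proof of Corollary \ref{corSz}]
Suppose that $\mathcal E\subset\B$ has at least $\delta x/\log x$ members up to $x$, for arbitrarily large $x$. Call $a$ good if it survives to $z$ and $z^{1+\eta}\le a\le z^{\log z}$. By Theorem \ref{thmS}(i) and Lemma \ref{mom}, the other values of $a_z$ contribute $O(\eta)+o(1)$ to $\E H_z=c_\theta$, as $z\to\infty$. Fix $\eta$ small and let $z$ be large. Then at most $\delta x/(2\log x)$ members $n\le x$ of $\B$ fail to have $a_z(n)$ good.

Let $W$ be a sufficiently high power of $\prod_{p\le z}p$. By the pigeonhole principle there is a class $b$ modulo $W$, on which $a_z$ takes a single good value $a$, containing $\gg_\delta H_z(a)x/(W\log x)$ members of $\mathcal E$ up to $x$. Choose a prime $N\in(2x/W,4x/W)$ and put
$$\nu(n)=\frac{\log x}{H_z(a)}\,1_\B(Wn+b)\qquad(1\le n\le N).$$
Consider a system of $k$ forms $\psi_i$ of finite complexity, with fixed linear parts. Since $H_z(a)\gg_\eta\log za$, \eqref{Srate} shows that the forms $W\psi_i+b$ have singular series $H_z(a)^k(1+O(z^{-1/2}))$. Split $[1,N]^d$ into $O(1)$ convex sets on which reduction modulo $N$ only changes the constant terms. By Theorem \ref{main}, the average of $\prod_i\nu(\psi_i(n))$ over $(\Z/N\Z)^d$ is $1+O(z^{-1/2})+o(1)$.

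If $z\to\infty$ slowly with $x$, then $\nu$ satisfies the linear forms condition of the relative Szemer\'edi theorem \cite[Thm. 2.4]{CFZ}. That theorem says that a function between $0$ and $\nu$ with mean $\gg1$ gives total weight $\gg N^2$ to the progressions of any fixed length. Apply it to the restriction of $\nu$ to those $n\le x/W$ with $Wn+b\in\mathcal E$. The trivial progressions have weight $o(N^2)$, and the others are progressions in $\Z$ because $x/W<N/2$.
\end{proof}

\section{A martingale attached to $\B$}\label{secM}

Let $\bm$ be uniformly distributed in $\widehat\Z$ and write $a_z=a_z(\bm)$, so that $\Pr(a_z=a)=V(z)/a$. Put
$$\ell(z):=\sum_{p\le z}\frac{\log p}{p-1}=\log z+O(1),\qquad M_z:=\log a_z-\ell(z).$$
Then $M_z$ is a sum of independent variables of mean zero. For $b\in\B$, let
$$\lambda_b:=V(\theta(b))/b,\qquad\mu_b:=\ell(\theta(b))-\log b\ll\log\log16b.$$
We use three results of Weingartner, valid under \eqref{theta}:
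\begin{equation}\label{known}
B(x)\sim\frac{c_\theta x}{\log x},\qquad\sum_{b\in\B}\lambda_b=1,\qquad c_\theta=C\sum_{b\in\B}\lambda_b\mu_b.
\end{equation}
They are proved in \cite[Thm. 1.2]{PDD}, \cite[Thm. 1]{SPA} and \cite{CFAE}, respectively. The last series converges absolutely, by the first estimate.

The events $a_{\theta(b)}=b$, for $b\in\B$, are disjoint and have probability $\lambda_b$. So almost surely exactly one of them occurs. Denote this value of $b$ by $\mathbf b$, and put $\tau=\theta(\mathbf b)$. From the definition of $\B$, we see that $\bm$ survives to $z$ if and only if $\tau>z$. Thus $\tau$ is a stopping time, and $M_\tau=-\mu_{\mathbf b}$.

\begin{lemma}\label{twoscales}
Let $3/4\le\beta<\alpha\le1$. If $\bm$ survives to $y$ with respect to $\B$, then
$$\max(M_{y^\alpha},M_{y^\beta})\ge(\alpha-\beta-o(1))\log y\qquad(y\to\infty).$$
\end{lemma}

\begin{proof}
By \eqref{theta}, survival to $w$ implies $\log a_w\ge\log w-O(\log\log16w)$. If $a_{y^\alpha}=a_{y^\beta}$, then $a_{y^\beta}\ge y^{\alpha-o(1)}$. Otherwise $a_{y^\alpha}\ge y^\beta a_{y^\beta}\ge y^{2\beta-o(1)}$, and $2\beta-\alpha\ge\alpha-\beta$.
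\end{proof}

\begin{lemma}\label{mart}
The limit \eqref{Hdef} exists, and $H_z(\bm)$ is a nonnegative martingale in $z$. It vanishes unless $\bm$ survives to $z$, and it satisfies \eqref{Hh}. If $\A=\B_\theta$, its mean is $c_\theta$.
\end{lemma}

\begin{proof}
For the primes, $H_z=h_z$ by the prime number theorem, and the claims are clear. For $\A=\B$ we show that
\begin{equation}\label{Hform}
H_z=C\big(M_{\min(z,\tau)}+\E[\mu_{\mathbf b}\mid a_z]\big).
\end{equation}
The right side is a martingale with mean $c_\theta$. Both sides vanish if $\tau\le z$.

Suppose that $a_z=a$ survives to $z$. Define
$$\theta_1(1)=\theta(a),\qquad\theta_2(1)=z,\qquad\theta_1(m)=\theta_2(m)=\theta(am)\quad(m>1).$$
Both functions satisfy \eqref{theta}. We have $\B_{\theta_2}\subset\B_{\theta_1}$, and the difference is $T\setminus\{1\}$, where $T=\{m:a_z(m)=1,\ am\in\B\}$. By \eqref{known}, the limit \eqref{Hdef} exists and
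$$V(z)H_z(a)=c_{\theta_1}-c_{\theta_2}=C\sum_{m\in T}a\lambda_{am}(\mu_{am}+\log a)-CV(z)\ell(z).$$
Since $a\lambda_{am}/V(z)=\Pr(\mathbf b=am\mid a_z=a)$, this is \eqref{Hform}.

It remains to bound $\E[\mu_{\mathbf b}\mid a_z=a]$ when $a$ survives to $z$. Let $y\ge z^2$ be large. For $z\le w\le y$, the variable $M_{\min(w,\tau)}$ is at least $-O(\log\log y)$, and its conditional mean is at most $\log a$. Lemma \ref{twoscales}, with $\alpha=1$ and $\beta=3/4$, gives
$$\Pr(\tau>y\mid a_z=a)\ll\frac{\log a+\log\log y}{\log y}.$$
We have $\mu_{\mathbf b}\ll\log\log16\tau$ and $z<\theta(a)$. Integrating with respect to $\log\log y$ yields $\E[\,|\mu_{\mathbf b}|\mid a_z=a]\ll\log\log16a$, and \eqref{Hh} follows.
\end{proof}

If $\xi$ is a function of $a_y$ for some $y$, write $\xi_w=\E[\xi\mid a_w]$. We call $\xi$ \emph{tame} if $\xi_w\ll\log(wa_w)$ for all $w\ge2$, with a constant independent of $y$. By Lemma \ref{mart}, $H_y$ is tame.

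\begin{lemma}\label{scales}
Let $k\ge1$, and let $y$ be large in terms of $k$. If $\bm$ survives to $y$, then $H_w\gg_k\log(wa_w)$ for all but at most one of the numbers $w=y^{1-j/(4k)}$, $0\le j\le k$. Moreover, for all $y\ge2$, the function $(\log y)1_{\{\bm\text{ survives to }y\}}$ is tame.
\end{lemma}

\begin{proof}
The first claim is clear for the primes. For $\B$, Lemma \ref{twoscales} shows that $M_w\ge(\log y)/(5k)$ for all but at most one of these $w$, and we apply \eqref{Hh}. Taking $k=1$, we see that the function in the second claim is $O(H_y+H_{y^{3/4}})$ for large $y$. For bounded $y$ it is bounded.
\end{proof}

\section{Proof of Theorem \ref{thmS}}\label{secS}

Part (i) follows from Lemmas \ref{mart} and \ref{scales}. For part (ii) we need the following decoupling estimate.

\begin{lemma}\label{decouple}
Suppose that no prime $p>z$ divides all coefficients of one of the $\dot\psi_i$. Let $\xi_1,\dots,\xi_k$ be tame. Conditionally on the components of $\bn$ at the primes up to $z$, the expectation of $\prod_i\xi_i(\psi_i(\bn))$ is
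$$\prod_i\xi_{i,z}(\psi_i(\bn))+O_k\Big(\varepsilon(z)\prod_i\log\big(za_z(\psi_i(\bn))\big)\Big).$$
\end{lemma}

\begin{proof}
Let $p>z$, and condition on the components of $\bn$ at the primes below $p$. Let $m_i$ be the part of $\psi_i(\bn)$ composed of these primes, let $l_i=\log pm_i$, and let $v_i$ be the $p$-adic valuation of $\psi_i(\bn)$. Write
$$\xi_{i,p}(m_ip^{v_i})=x_i+\Delta_i,\qquad x_i=\xi_{i,p}(m_i)\ll l_i,\qquad\Delta_i\ll v_il_i.$$
Each $\psi_i(\bn)$ is uniformly distributed in $\Z_p$. Hence $\E\Delta_i\ll l_i/p$ and $\xi_{i,p-1}(m_i)=x_i+\E\Delta_i$. Expand both products in
$$\E\prod_i(x_i+\Delta_i)-\prod_i(x_i+\E\Delta_i).$$
The terms with at most one $\Delta_i$ cancel. The remaining terms of the first product vanish unless two of the $v_i$ are positive. Sorting them by $v=\max v_i$, we find that the difference is
$$\ll\Big(\rho_p+\sum_{v\ge2}v^kp^{-v}+p^{-2}\Big)\prod_il_i\ll(\rho_p+p^{-2})\prod_il_i.$$
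Now $l_i\ll\log(za_z(m_i))\log(pm_i/a_z(m_i))$. The last factor is independent of the components at the primes up to $z$, and its $k$-th moment is $O((\log p)^k)$, as in Lemma \ref{mom}. The result follows from H\"older's inequality and summation over $p$.
\end{proof}

Taking $z$ fixed in Lemma \ref{decouple}, and using Lemma \ref{mom}, we get
\begin{equation}\label{bounded}
\E\prod_i\xi_i(\psi_i(\bn))\ll1
\end{equation}
for tame $\xi_i$, whenever $\varepsilon(z)$ is finite. For systems of finite complexity this is uniform in the constant terms.

\begin{proof}[Proof of Theorem \ref{thmS}(ii)]
For large $p$, any two of the forms either have independent linear parts modulo $p$, or have no common zero modulo $p$. So $\rho_p\ll p^{-2}$ and $\varepsilon(z)\ll z^{-1/2}$ for large $z$. Apply Lemma \ref{decouple} with $\xi_i=H_{i,y}$. With Lemma \ref{mom}, it shows that $\E\prod_iH_{i,y}(\psi_i(\bn))$ converges as $y\to\infty$, and that the limit satisfies \eqref{Srate}.

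This limit agrees with \eqref{Sdef}. Indeed, put $J_z=H_z+(\log z)1_{\{\bm\text{ survives to }z\}}$, which is tame. By \eqref{Hh}, survival implies $\log(za_z)\ll J_z$. Hence
$$h_z\ll J_z,\qquad H_z-h_z\ll\frac{\log\log16z}{\log z}J_z,$$
and we apply \eqref{bounded}.

If $\Psi$ is not admissible, the expectation in \eqref{Sdef} vanishes for large $z$. If $\Psi$ is admissible, let $y$ be large and choose $n$ such that all $\psi_i(n)$ survive to $y$. By Lemma \ref{scales} there is a $z\in[y^{3/4},y]$ with
$$H_{i,z}(\psi_i(n))\gg\log\big(za_z(\psi_i(n))\big)\qquad(1\le i\le k).$$
The event that $a_z(\psi_i(\bn))=a_z(\psi_i(n))$ for all $i$ has positive probability. Given this event, Lemma \ref{decouple} shows that $\prod_iH_{i,w}(\psi_i(\bn))$ has expectation at least $\frac12\prod_iH_{i,z}(\psi_i(n))$ for all $w\ge z$. Since $H_{i,w}\ge0$, we conclude that $\Sg(\Psi)>0$.
\end{proof}

\section{Proof of Theorem \ref{thmU}}\label{secU}

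From now on $z$ is large, $X\ge X_0(z)$, and $N$ is a prime with $2X<N<4X$. Put
$$u:=\log z,\qquad y:=X^{1/u}.$$
A quantity is \emph{negligible} if it is $O(z^{-c})$ for some $c>0$. Here $c$ and the implied constant may depend on the sets $\A_i$, on $s$, and on the linear parts of the forms involved, but on nothing else. A negligible quantity remains negligible when multiplied by a fixed power of $u$.

Define
$$\nu^{(w)}(m):=u^3+(\log X)\,\big|\{i:m\text{ survives to $w$ with respect to }\A_i\}\big|,\qquad\nu:=\nu^{(y)}.$$
For $w<2$, we agree that $a_w=1$ and that every $m$ survives to $w$. By Lemma \ref{scales}, $\nu^{(w)}/(u^3+\log X/\log2w)$ is tame. If $\xi$ is a function of $a_y$ with $\xi\ll\nu$, put
$$\xi^\flat:=\xi_z\,1_{\{a_z\le z^u\}}.$$
Then $\xi^\flat\ll u^3$ and $(\xi-\xi^\flat)^\flat=0$, and $\xi^\flat$ has a period depending only on $z$.

We begin with the small prime factors. The next lemma is a Kubilius model for linear forms, with an error that is small relative to $\nu$. In it, and in Lemmas \ref{CS} to \ref{transfer}, the number $k$ of forms is arbitrary.

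\begin{lemma}\label{sieve}
Let $\Psi$ have finite complexity, and let $K\subset[-N,N]^d$ be a convex set on which all $\psi_i$ are positive. If $\xi_1,\dots,\xi_k$ are functions of $a_y$ with $\xi_i\ll\nu$, then
$$X^{-d}\Big(\sum_{n\in K\cap\Z^d}\prod_i\xi_i(\psi_i(n))-\vol(K)\,\E\prod_i\xi_i^\flat(\psi_i(\bn))\Big)$$
is negligible. So is $X^{-1}\sum\nu(m)$, summed over $m\le X$ with $a_y(m)>X^{1/4}$.
\end{lemma}

\begin{proof}
Let $L$ bound the coefficients of the $\dot\psi_i$, and put $\eta=1/(8k+8)$. Let $w\le y$. Let $m_1,\dots,m_k\le X^\eta$ have no prime factor exceeding $w$, and let $b\le X^{2\eta}$ have only prime factors exceeding $w$. Fix an index $i_0$, and let $\mathcal E$ be the condition that $a_w(\psi_i(n))=m_i$ for all $i$ and $b\mid\psi_{i_0}(n)$. We claim that the number of $n\in K\cap\Z^d$ satisfying $\mathcal E$ is
\begin{equation}\label{FL}
\vol(K)\Pr(\mathcal E)\big(1+O(e^{-u/8})\big)+O(X^{d-1/2}).
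\end{equation}
The conditions at the primes dividing $bm_1\cdots m_k$, and at the primes up to $2k+L$, describe a set of classes modulo some $Q\ll b(m_1\cdots m_k)^2\le X^{1/4}$. At each other prime $p\le w$, we remove those $n$ with $p\mid\prod_i\psi_i(n)$, which have density at most $k/p\le1/2$. For $q\le N$, a union of classes modulo $q$ has the expected number of points in $K$, up to $O(qX^{d-1})$. So \eqref{FL} follows from the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $X^{1/8}$. There are at most $X^{1/4}$ choices of $(m_1,\dots,m_k,b)$, so the terms $O(X^{d-1/2})$ will be harmless.

Next we bound the total weight $\prod_i\nu(\psi_i(n))$ of those $n\in K$ with $a_y(\psi_i(n))>X^\eta$ for some $i$. Put
$$y_j=y^{2^{-j}},\qquad T_j=X^{\eta(3/4)^j/4}\qquad(j\ge0),$$
so that $\prod_jT_j=X^\eta$. For such an $n$, take the largest $j$ for which some index $i_0$ has
$$a_{y_j}(\psi_{i_0}(n))/a_{y_{j+1}}(\psi_{i_0}(n))>T_j.$$
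Then $y_j\ge2$. With $w=y_{j+1}$, we have $a_w(\psi_i(n))\le X^\eta$ for all $i$. Also, $\psi_{i_0}(n)$ has a divisor $b$ composed of primes in $(w,w^2]$, with $T_j<b\le T_jy_j\le X^{2\eta}$. By Rankin's method with exponent $1/(3\log y_j)$, these $b$ satisfy
$$\sum_b\frac1b\ll\exp\big(-\eta u(3/2)^j/12\big).$$
The event $b\mid\psi_{i_0}(\bn)$ has probability at most $L/b$, and it is independent of the $a_w(\psi_i(\bn))$. Since $\nu\le\nu^{(w)}$, \eqref{FL} and \eqref{bounded} show that the total weight is
$$\ll X^d\sum_{j\ge0}(2^ju^3)^k\exp\big(-\eta u(3/2)^j/12\big)+o(X^d),$$
which is $X^d$ times a negligible quantity. The case of a single form gives the last assertion of the lemma. The same argument bounds the corresponding part of $\E\prod_i\nu(\psi_i(\bn))$.

For the remaining $n$, use \eqref{FL} with $w=y$ and $b=1$. By \eqref{bounded}, the sum in the lemma equals $\vol(K)\,\E\prod_i\xi_i(\psi_i(\bn))$ with an acceptable error. The functions $\xi_i/u^3$ are tame. So Lemma \ref{decouple} allows us to replace $\xi_i$ by $\xi_{i,z}$, and Lemma \ref{mom} allows us to replace $\xi_{i,z}$ by $\xi_i^\flat$.
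\end{proof}

We turn to the large prime factors. Fix $s\ge2$. For finitely supported $F$, the norm $\|F\|_{U^s[Y]}$ is the Gowers norm of $F$ on $\Z$, divided by that of $1_{[1,Y]}$. Arithmetic functions are first restricted to $[1,Y]$. We refer to \cite[App. B]{GT} for the basic properties of these norms. A \emph{dual function} is a function on $\Z/N\Z$, also regarded as a function on $\Z$, of the form
$$\D(m)=\E_{h\in(\Z/N\Z)^s}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}g_\omega(m+\omega\cdot h),\qquad g_\omega:\Z/N\Z\to[-1,1].$$

\begin{lemma}\label{dual}
For all dual functions $\D$, all $F$, and all integers $q,e$,
$$\sum_{n\le Y}F(n)\D(qn+e)\ll_sY\|F\|_{U^s[Y]}.$$
\end{lemma}

\begin{proof}
Replace $h_j$ by $h_j+q(n_j-n)$ and average over $n_1,\dots,n_s\in[1,Y]$. For fixed $h$, the sum over $n,n_1,\dots,n_s$ is a Gowers inner product on $\Z$. Its entries are $F$ and $2^s-1$ functions bounded by $1$ and supported in $[-sY,sY]$. Apply the Gowers--Cauchy--Schwarz inequality.
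\end{proof}

We need two deep results. Let $W=\prod_{p\le w}p$, and let $\Lambda'$ be the von Mangoldt function restricted to primes. By \cite[Thm. 7.2]{GT}, together with \cite{GT2,GTZ},
$$\lim_{w\to\infty}\limsup_{Y\to\infty}\max_{\substack{1\le b\le W\\(b,W)=1}}\Big\|\frac{\varphi(W)}W\Lambda'(W\cdot+\,b)-1\Big\|_{U^s[Y]}=0.$$
Put $\Lambda_W(m)=(W/\varphi(W))1_{(m,W)=1}$. By Lemma \ref{dual}, for every $\epsilon>0$, all large $w$ and $Y\ge Y_0(w)$,
\begin{equation}\label{GTZ}
\Big|\sum_{p\le Y}\D(qp)\log p-\sum_{m\le Y}\Lambda_W(m)\D(qm)\Big|\le\epsilon Y,
\end{equation}
uniformly in $q$ and $\D$.

The second result is the structure theorem of Frantzikinakis and Host \cite[Thm. 2.1]{FH}. See the appendix of that paper for the passage from cyclic groups to intervals. For every $\epsilon>0$ there are $Q,R\in\mathbb N$ such that, for large $Y$, every multiplicative $f$ with $|f|\le1$ can be written on $[1,Y]$ as $f=f_1+f_2$, with
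\begin{equation}\label{FH}
|f_1|\le1,\qquad|f_1(n+Q)-f_1(n)|\le R/Y,\qquad\|f_2\|_{U^s[Y]}\le\epsilon.
\end{equation}

Write $t(p)=\log p/\log X$.

\begin{lemma}\label{typeI}
Fix $j\ge1$, $\eta>0$, and a continuous function $g$ on $\mathbb R^j$ with compact support in $\{\eta<t_1<\dots<t_j\}$. Put $g^*(p_1\cdots p_j)=g(t(p_1),\dots,t(p_j))$ for primes $p_1<\dots<p_j$, and $g^*(e)=0$ for all other $e$. Suppose that $X^{1/2}\le Y\le X$ and that $g^*$ is supported on $e\le YX^{-\eta}$. Let
$$G(r)=\sum_{e\mid r}g^*(e),\qquad G_0=\sum_e\frac{g^*(e)}e.$$
Then $\|G-G_0\|_{U^s[Y]}\to0$ as $X\to\infty$.
\end{lemma}

\begin{proof}
An integer $r\le X$ has at most $1/\eta$ prime factors exceeding $X^\eta$, and $G(r)$ is the sum of $g(t(p_1),\dots,t(p_j))$ over all $j$-tuples of them. Approximate $g$ uniformly on $[0,1]^j$ by a polynomial. This approximates $G$ uniformly by a polynomial in finitely many of the bounded additive functions
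$$r\mapsto\sum_{p\mid r,\ p>X^\eta}t(p)^l\qquad(l\ge0).$$
That polynomial can in turn be approximated uniformly by a trigonometric polynomial in the same functions. So $G$ is within $\epsilon$ of a linear combination of multiplicative functions of modulus $1$, with coefficients independent of $X$. By \eqref{FH}, we can write $G-G_0=G_1+G_2$ on $[1,Y]$, where
$$|G_1|\le R,\qquad|G_1(n+Q)-G_1(n)|\le R/Y,\qquad\|G_2\|_{U^s[Y]}\le2\epsilon,$$
with $Q$ and $R$ independent of $X$. Extend $G_1$ and $G_2$ by zero.

We may assume $\eta<1/2$. Let $\mathcal TF(n)$ be the average of $F(n+Qi)$ over $1\le i\le YX^{-\eta/2}$. For large $X$, the integers $e$ in the support of $g^*$ are coprime to $Q$. Counting their multiples, we find that $\mathcal T(G_1+G_2)\ll X^{-\eta/2}$, except on two intervals of length $o(Y)$. Outside these intervals we also have $G_1-\mathcal TG_1=o(1)$. Now
$$G_1+G_2=\mathcal T(G_1+G_2)+(G_1-\mathcal TG_1)+(G_2-\mathcal TG_2),$$
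and $\mathcal T$ does not increase the Gowers norm. Hence $\|G-G_0\|_{U^s[Y]}\le4\epsilon+o(1)$.
\end{proof}

\begin{lemma}\label{rough}
Fix $z$. Let $a\le X^{1/4}$ have no prime factor exceeding $y$, and suppose that $a$ survives to $y$. Let $\mathcal R_a=\{r\le X/a:a_y(r)=1\}$, and let $\kappa_a$ be the proportion of $r\in\mathcal R_a$ with $ar\in\A$. As $X\to\infty$,
$$\sum_{r\in\mathcal R_a}\big(1_\A(ar)-\kappa_a\big)\D(ar)=o\Big(\frac X{a\log X}\Big),$$
uniformly in $a$ and in the dual function $\D$.
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $u$. It suffices to consider a sequence along which $\log a/\log X\to\alpha\in[0,1/4]$. Put $Y=X/a$. Let $\mathcal S$ be either $\mathcal R_a$ or $\{r\in\mathcal R_a:ar\in\A\}$. We will find a constant $\delta$, with $\delta\ge1$ in the first case, such that
\begin{equation}\label{goal}
\sum_{r\in\mathcal S}\D(ar)=\frac\delta{\log X}\sum_{r\le Y}\Lambda_W(r)\D(ar)+O\Big(\frac{\epsilon Y}{\log X}\Big)
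\end{equation}
for every $\epsilon>0$, all large $w$, and $X$ large in terms of $\epsilon$ and $w$. Taking $\D=1$ then shows that $\kappa_a$ tends to the ratio of the two constants, and the lemma follows.

We may discard those $r$ that are less than $Y/\log^2X$ or are not squarefree. The others have the form $r=p_1\cdots p_jp$, with $y<p_1<\dots<p_j<p$ and $0\le j<u$. Put
$$t_i=t(p_i)\quad(i\le j),\qquad t_{j+1}=1-\alpha-t_1-\dots-t_j=t(p)+o(1).$$
Consider the inequalities $1/u<t_1<\dots<t_{j+1}$. For the second choice of $\mathcal S$, add the requirement $j=0$ if $\A$ is the set of primes, and add the inequalities
$$t_i<\alpha+t_1+\dots+t_{i-1}\qquad(1\le i\le j+1)$$
if $\A=\B$. These conditions define an open polytope $\Omega_j\subset\mathbb R^j$. By \eqref{theta}, they decide whether $r\in\mathcal S$, unless one of them is within $o(1)$ of equality. For $j=0$ that cannot happen, because $t_1\ge3/4$. For $j\ge1$, none of the inequalities is constant in $(t_1,\dots,t_j)$. Given $p_1,\dots,p_j$, there are $O(Y/(p_1\cdots p_j\log X))$ choices of $p$. So, by Mertens' theorem, only $O(\epsilon Y/\log X)$ integers $r$ come within $\epsilon$ of an equality.

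Choose a continuous $g_j$ with compact support in $\Omega_j$, such that $0\le g_j\le1/t_{j+1}$ on $\Omega_j$, and such that $g_j=1/t_{j+1}$ wherever all the inequalities hold with a margin of $\epsilon$. For $j=0$, this is a constant, and $g_0^*$ is supported at $e=1$. Up to $O(\epsilon Y/\log X)$, the left side of \eqref{goal} is
$$\frac1{\log X}\sum_j\sum_eg_j^*(e)\sum_{p\le Y/e}\D(aep)\log p.$$
Here $Y/e\ge X^{1/(2u)}$, $(e,W)=1$ and $\sum_eg_j^*(e)/e\ll1$. By \eqref{GTZ}, the last expression is
$$\frac1{\log X}\sum_j\sum_{r\le Y}\Lambda_W(r)\D(ar)\sum_{e\mid r}g_j^*(e)+O\Big(\frac{\epsilon Y}{\log X}\Big).$$
The function $\Lambda_W$ is a fixed linear combination of additive characters, and multiplication by a character preserves the $U^s$ norm. By Lemmas \ref{dual} and \ref{typeI}, we may therefore replace the innermost sum by
$$\sum_e\frac{g_j^*(e)}e=\int_{\Omega_j}\frac{dt_1\cdots dt_j}{t_1\cdots t_{j+1}}+O(\epsilon).$$
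This proves \eqref{goal}, with $\delta$ the sum of these integrals. If $\mathcal S=\mathcal R_a$, the term $j=0$ is $1/(1-\alpha)\ge1$.
\end{proof}

Let $\A$ be one of the sets $\A_i$. Put $f(m)=\log X$ if $m\in\A$ and $m$ survives to $y$, and $f(m)=0$ otherwise. Both $f$ and $H_z^\flat$ lie between $0$ and $\nu$.

\begin{lemma}\label{weak}
Uniformly over dual functions, $X^{-1}\sum_{m\le X}(f(m)-H_z^\flat(m))\D(m)$ is negligible.
\end{lemma}

\begin{proof}
Put $\xi(m)=\kappa_a\log X$ if $a=a_y(m)$ is at most $X^{1/4}$ and survives to $y$, and $\xi(m)=0$ otherwise. We pass from $f$ to $\xi$, then to $\xi^\flat$, and then to $H_z^\flat$.

By Theorem \ref{thmS}(i), the sum of $1/a$ over these $a$ is $\ll1/(V(y)\log y)\ll1$. So Lemma \ref{rough} and the last assertion of Lemma \ref{sieve} allow us to replace $f$ by $\xi$.

Lemma \ref{sieve}, applied to the forms $n+\omega\cdot h$, shows that $\|\xi-\xi^\flat\|_{U^s[X]}$ is negligible. By Lemma \ref{dual}, we may replace $\xi$ by $\xi^\flat$.

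Finally, let $\chi$ be the sign of $\xi^\flat-H_z^\flat$. It is a function of $a_z$, supported on $a_z\le z^u$. Up to negligible errors,
$$\E\chi\xi^\flat=\frac1X\sum_{m\le X}\chi(m)\xi(m)=\frac1X\sum_{m\le X}\chi(m)f(m)=\E\chi H_z^\flat.$$
The first step is Lemma \ref{sieve}. The second uses the definition of $\kappa_a$ and the last assertion of Lemma \ref{sieve}. The third is \eqref{Hdef}. Thus $\E|\xi^\flat-H_z^\flat|$ is negligible, and by periodicity so is the mean of $|\xi^\flat-H_z^\flat|$ on $[1,X]$.
\end{proof}

It remains to pass from bounded test functions to functions bounded by $\nu$. Identify $\Z/N\Z$ with $\{1,\dots,N\}$, and for real functions $g_i$ write
$$S_\Psi(g_1,\dots,g_k):=\E_{n\in(\Z/N\Z)^d}\prod_ig_i(\psi_i(n)).$$
Let $\Psi$ have finite complexity. Split $[1,N]^d$ into $O(1)$ convex sets on which reduction modulo $N$ only changes the constant terms. Lemma \ref{sieve} gives
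\begin{equation}\label{LFC}
\parbox{0.82\textwidth}{$S_\Psi(\nu,\dots,\nu)\ll u^{3k}$, and this average becomes negligible if one or more entries are replaced by $\nu-\nu^\flat$.}
\end{equation}

\begin{lemma}\label{CS}
Let $\Psi$ have finite complexity, with $k\ge2$. If $|g_i|\le\nu$, then $S_\Psi(\nu-\nu^\flat,g_2,\dots,g_k)$ is negligible. If $|g_i|\le1$, then $|S_\Psi(F,g_2,\dots,g_k)|\le\|F\|_{U^{k-1}(\Z/N\Z)}$ for every $F$.
\end{lemma}

\begin{proof}
Choose $v_2,\dots,v_k\in\Z^d$ such that $\dot\psi_i(v_l)=0$ if and only if $i=l$. For $1\le r\le k$ and $\omega=(\omega_2,\dots,\omega_r)\in\{0,1\}^{r-1}$, put
$$\psi_i^\omega=\psi_i\Big(n+\sum_{2\le l\le r}x_l^{(\omega_l)}v_l+\sum_{l>r}x_lv_l\Big).$$
Averaging over all the variables, define
$$I_r=\E\prod_\omega\Big(F(\psi_1^\omega)\prod_{i>r}g_i(\psi_i^\omega)\Big)\prod_{2\le i\le r}\ \prod_{\omega:\,\omega_i=0}\nu(\psi_i^\omega).$$
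Then $I_1=S_\Psi(F,g_2,\dots,g_k)$. The forms $\psi_{r+1}^\omega$ do not involve $x_{r+1}$, so the Cauchy--Schwarz inequality gives
$$I_r^2\le I_{r+1}\,\E\prod_\omega\nu(\psi_{r+1}^\omega).$$
All the systems that occur have finite complexity. Indeed, forms with different $i$ are independent in the variable $n$, and the listed forms with the same $i$ involve different sets of variables. So the first claim follows from \eqref{LFC}, with $F=\nu-\nu^\flat$. For the second claim, replace $\nu$ by $1$. Then $I_k$ is the $2^{k-1}$-th power of the norm of $F$, because $N$ is a large prime.
\end{proof}

\begin{lemma}\label{densify}
Let $\Psi$ have finite complexity and let $|F|\le\nu$. If $S_\Psi(F,g_2,\dots,g_k)$ is negligible, uniformly for $|g_i|\le1$, then it is negligible, uniformly for $|g_i|\le\nu$.
\end{lemma}

\begin{proof}
We relax the bounds one at a time. Let $|g_i|\le\nu$ for $i\le r$ and $|g_i|\le1$ for $i>r$, and assume that the claim is known when $|g_r|\le1$. Let $G(m)$ be the average of the product of all factors except the $r$-th, taken over $n$ with $\psi_r(n)=m$. Then $S_\Psi=\E g_rG$. Choosing the sign of $G$ in place of $g_r$, we see that $\E|G|$ is negligible.

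Write $n=te+w$, where $e\in\Z^d$ is fixed with $\dot\psi_r(e)\ne0$, and $w$ runs over the kernel of $\dot\psi_r$. Every $\psi_i$ with $i\ne r$ depends on $w$. So taking several independent copies of $w$ produces a system of finite complexity. Hence $\E|G|^3\ll u^{O(1)}$ by \eqref{LFC}, and $\E(\nu-\nu^\flat)G^2$ is negligible by Lemma \ref{CS}. Also,
$$\E\nu^\flat G^2\ll u^3\big(\E|G|\cdot\E|G|^3\big)^{1/2}$$
is negligible. We conclude with the inequality $(\E g_rG)^2\le\E\nu\cdot\E\nu G^2$.
\end{proof}

\begin{lemma}\label{transfer}
Let $F=(f-H_z^\flat)1_{[1,X]}$. Then $\|F\|_{U^s(\Z/N\Z)}$ is negligible. If $\Psi$ has finite complexity and $k\ge3$, then $S_\Psi(F,g_2,\dots,g_k)$ is negligible, uniformly for $|g_i|\le\nu$.
\end{lemma}

\begin{proof}
Lemma \ref{weak} is the hypothesis of Lemma \ref{densify} for the forms $n+\omega\cdot h$, $\omega\in\{0,1\}^s$. Taking all the functions equal to $F$ gives the first claim. With $s=k-1$, the second part of Lemma \ref{CS} then gives the hypothesis of Lemma \ref{densify} for $\Psi$.
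\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Since $2X<N<4X$, we have $\|F\|_{U^s[X]}\asymp\|F\|_{U^s(\Z/N\Z)}$. The function $(\log X)1_\A-f$ is bounded by $\log X$ and supported in $[1,y]$, so its norm tends to zero. The result follows from Lemma \ref{transfer}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secMain}

\begin{proof}[Proof of \eqref{mixed}]
By adding a dummy variable, we may assume that $d\ge2$. The lattice of linear forms on $\Z^d$ then has a basis in which every element has a coefficient exceeding $L$ in absolute value. These elements are primitive, so none of them is parallel to any $\dot\psi_i$. Use them as new coordinates. This leaves $\vol(K)$ and $\Sg_z^\flat(\Psi)$ unchanged, and changes $x$ and $L$ by bounded factors. So we may assume that $\Psi$, together with the coordinate forms $n_1,\dots,n_d$, is a system $\Psi'$ of finite complexity.

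Let $X=\lceil(d+1)Lx\rceil$, so that $|\psi_i|\le X$ on $[-x,x]^d$. Set all functions $f_i$ equal to zero outside $[1,X]$. Only $O(yx^{d-1})$ points have $0<\psi_i(n)\le y$ for some $i$, and $\log X\sim\log x$. So it suffices to prove \eqref{mixed} with each $(\log x)1_{\A_i}$ replaced by the corresponding function $f$ of Lemma \ref{weak}.

Let $P\subset[-x,x]^d$ be a box. Since $N>2X$, the sum of $\prod_if_i(\psi_i(n))$ over $P$ is $N^d$ times an average $S_{\Psi'}$, in which the coordinate forms carry the indicator functions of the sides of $P$. By Lemma \ref{transfer}, we can replace each $f_i$ in turn by $H_{i,z}^\flat1_{[1,X]}$, with an error $O(z^{-c}x^d)$. The functions $H_{i,z}^\flat$ are periodic and nonnegative. Hence
$$\sum_{n\in P\cap\Z^d}\prod_if_i(\psi_i(n))\le\Sg_z^\flat(\Psi)\vol(P)+O(z^{-c}x^d),$$
with equality if $P\subset K$.

Divide $[-x,x]^d$ into $J^d$ equal boxes. As $K$ is convex, only $O(J^{d-1})$ of them meet its boundary. Since $\Sg_z^\flat(\Psi)\ll1$ by \eqref{Sfin}, the two sides of \eqref{mixed} differ by $O((J^{-1}+J^dz^{-c})x^d)$. Choosing $J=\lceil z^{c/(d+1)}\rceil$ proves \eqref{mixed}, with a smaller value of $c$.
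\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f_i=(\log x)1_{\A_i}$ for all $i$ in \eqref{mixed}, and apply \eqref{Sfin}. Since $z$ can be arbitrarily large, we obtain \eqref{eqmain}. The assertions about $\Sg(\Psi)$ follow from Theorem \ref{thmS} and \eqref{Sfin}.
\end{proof}

\end{document}
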